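\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short derivation of the Sasano system from the Drinfeld-Sokolov
hierarchy of type $D^{(1)}_{2n+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Sasano system is a coupled Painlev\'e VI system of order $2n$.
Fuji and Suzuki found that it is a similarity reduction of a Drinfeld-Sokolov
hierarchy of type $D^{(1)}_{2n+2}$.
We give a short and complete proof of their theorem.
In a suitable gauge, the Lax equation contains a recurrence for $2\times2$
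matrices.
One summation solves it, and the solution is, up to sign, the gradient of
Sasano's Hamiltonian.
\end{abstract}

\section{Introduction}

Many equations of Painlev\'e type are similarity reductions of the
Drinfeld-Sokolov hierarchies \cite{DS}.
Examples in type $A$ are the Noumi-Yamada systems \cite{NY1} and the fourth
order systems of \cite{FS3}.
In type $D$, Fuji and Suzuki obtained the sixth Painlev\'e equation
$P_{\rm VI}$ in \cite{FS1}, and its higher order extension due to Sasano
\cite{Sas} in \cite{FS2}.
Our aim is to prove the last result in a simpler way.

We first write down the Sasano system.
Fix $n\geq1$ and complex numbers $\alpha_0,\ldots,\alpha_{2n+2}$ with
\begin{equation}\label{Eq:Null}
	\alpha_0+\alpha_1+2(\alpha_2+\cdots+\alpha_{2n})
	+\alpha_{2n+1}+\alpha_{2n+2}=1.
\end{equation}
For $i=1,\ldots,n$, put
\[\begin{split}
	&\beta_{i,0}=\alpha_1+\sum_{j=1}^{i-1}\alpha_{2j+1},\quad
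	\beta_{i,1}=\alpha_0+\sum_{j=1}^{i-1}(2\alpha_{2j}+\alpha_{2j+1}),\\
	&\beta_{i,3}=\alpha_{2n+1}+\sum_{j=i}^{n-1}(\alpha_{2j+1}+2\alpha_{2j+2}),
	\quad
	\beta_{i,4}=\alpha_{2n+2}+\sum_{j=i}^{n-1}\alpha_{2j+1},
\end{split}\]
so that \eqref{Eq:Null} becomes
\begin{equation}\label{Eq:Fuchs}
	\beta_{i,0}+\beta_{i,1}+2\alpha_{2i}+\beta_{i,3}+\beta_{i,4}=1.
\end{equation}
Throughout the paper a prime on a function denotes the derivation
$s(s-1)\,d/ds$.
The Sasano system is
\begin{equation}\label{Sys:Sasano}
	q_i'=\frac{\partial H}{\partial p_i},\quad
	p_i'=-\frac{\partial H}{\partial q_i}\quad(i=1,\ldots,n),
\end{equation}
where
\[\begin{split}
	H&=\sum_{i=1}^nH_i
	+2\sum_{1\leq i<j\leq n}(q_i-s)p_i\,q_j\{(q_j-1)p_j+\alpha_{2j}\},\\
	H_i&=q_i(q_i-1)(q_i-s)p_i^2-\{(\beta_{i,0}-1)q_i(q_i-1)
	+\beta_{i,3}q_i(q_i-s)\\
	&\quad+\beta_{i,4}(q_i-1)(q_i-s)\}p_i
	+\alpha_{2i}(\alpha_{2i}+\beta_{i,1})q_i.
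\end{split}\]
This is the form given in \cite[(1.1)]{FISS}.
The arXiv version of \cite{FS2} misprints the positions of the $\beta$'s in
$H_i$; see Remark \ref{Rem:Misprint}.

In \cite{FS2}, three successive gauge transformations bring the similarity
reduction to a Lax equation $M'=[B,M]$ in a Borel subalgebra.
Its equivalence with \eqref{Sys:Sasano} is then stated together with a list of
the coefficients of $B$.
The verification, one root vector at a time, is not written out.
For $n=1$ the Lax pair is that of Noumi and Yamada \cite{NY2}.
A different derivation of \eqref{Sys:Sasano} is given in \cite{FISS}.
It starts from a Schlesinger system of rank $2n$ and uses identities between
minors; the link with the Lax pair of \cite{FS2} is made there for $n=2$.

We regard $M$ and $B$ as block bidiagonal matrices with $2\times2$ blocks, and
make the off-diagonal blocks of $M$ equal to the identity.
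The two forks of the Dynkin diagram then survive as two matrices $L$ and $R$,
and every off-diagonal block of $B$ is $[L,R]$.
The diagonal blocks of $B$ are found by a telescoping sum.
They are the partial derivatives of a quadratic function of the diagonal blocks
of $M$, and this function is $-H$.
Thus $B$ is derived rather than verified, and all matrix computations are of
size two, whatever the value of $n$.

The operator $M$ and the coordinates $q_i,p_i$ are those of \cite{FS2}.
The idea of cutting the Lax pair into a chain of systems of rank two appears,
for $n=1$, in the last remark of \cite{NY2}, and chains of this kind were
related to the Painlev\'e equations by Adler \cite{A}.
Also related are the $2\times2$ Lax pair with a reflection symmetry of Ormerod
and Rains \cite{OR}, and the description of $P_{\rm VI}$ by a quadratic
Hamiltonian on $\mathfrak{sl}_2$ due to Levin, Olshanetsky and Zotov
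\cite{LOZ}.
No theorem of these papers is used below.

The plan is the following.
Section \ref{Sec:Lie} describes the affine Lie algebra by $2\times2$ blocks.
Section \ref{Sec:DS} turns the similarity reduction into an ordinary
differential equation.
Section \ref{Sec:CP6} proves its equivalence with \eqref{Sys:Sasano}.
Appendix \ref{Sec:Lax} gives the explicit Lax pair and compares it with that of
\cite{FS2}.

\section{Affine Lie algebra}\label{Sec:Lie}

In this section, we fix the notation and a matrix realization.
We put $N=2n+2$ and
\[
	h=\mat100{-1},\quad \sigma=\mat0110,\quad
	E_+=\mat0100,\quad E_-=\mat0010.
\]
Scalars are identified with scalar matrices.

Let $\g$ be the affine Lie algebra of type $D^{(1)}_{2n+2}$ \cite{Kac}, with
Chevalley generators $e_j,f_j$ $(j=0,\ldots,2n+2)$, Cartan subalgebra
$\mathfrak{h}$, Borel subalgebra $\mathfrak{b}_+$ and canonical central element
$K$.
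Its Dynkin diagram is the path $1,2,\ldots,2n+1$, with the node $0$ attached to
$2$ and the node $2n+2$ attached to $2n$.
We write $e_{i,j}=[e_i,e_j]$ and $e_{i,j,k}=[e_i,e_{j,k}]$.

Consider the gradation $\g=\bigoplus_k\g_k$ in which $e_2,e_4,\ldots,e_{2n}$
have degree $0$ and the other $e_j$ have degree $1$.
Let $\vartheta\in\mathfrak{h}$ act on $\g_k$ as multiplication by $k$, and put
$\g_0^\circ=\g_0\cap[\g,\g]$, so that $\g_0=\C\vartheta\oplus\g_0^\circ$.
The hierarchy of \cite{FS2} belongs to the Heisenberg subalgebra whose part of
degree one is spanned by
\[\begin{split}
	\Lambda_1&=e_0+e_{1,2}+\sum_{k=1}^{n-1}(e_{2k+1}+e_{2k,2k+1,2k+2})
	+e_{2n+1}+e_{2n,2n+2},\\
	\Lambda_2&=e_1+e_{0,2}+\sum_{k=1}^{n-1}(e_{2k,2k+1}+e_{2k+1,2k+2})
	+e_{2n+2}+e_{2n,2n+1}.
\end{split}\]
Only the subalgebra $\g_{\geq0}$ will occur.
Since $K\notin[\g_{\geq0},\g_{\geq0}]$, the center $\C K$ is a direct summand of
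this Lie algebra, and the $K$-components decouple from all equations below.
We therefore put $K=0$.

We use the standard realization by $\mathfrak{so}(4n+4)[z,z^{-1}]$, written as
periodic $\mathbb{Z}\times\mathbb{Z}$ matrices.
With the matrix units $E_{a,b}$, let
\[
	X_{a,b}=\sum_{l\in2N\mathbb{Z}}(E_{a+l,b+l}-E_{1-b+l,1-a+l}).
\]
Then $f_j={}^te_j$ and
\[
	e_0=X_{0,2},\quad e_j=X_{j,j+1}\quad(j=1,\ldots,2n+1),\quad
	e_{2n+2}=X_{2n+1,2n+3}.
\]
Divide the matrices into $2\times2$ blocks, the $k$-th block of indices being
$\{2k,2k+1\}$.
We represent $\vartheta$ by the diagonal matrix whose $k$-th block is $n+1-k$.
The elements of $\mathfrak{b}_+$ are the upper triangular ones, and the
components of degree $0$ and $1$ are as follows.

An element of $\g_0$ is block diagonal.
It is determined by its blocks $A_0,\ldots,A_{n+1}$, which are arbitrary except
that $A_0$ is diagonal and $A_{n+1}\in\C h$.
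Its $\vartheta$-component is $(\tr A_0)\vartheta/N$, and the coefficient of
$e_{2i}$ is the $(1,2)$-entry of $A_i$ for $i=1,\ldots,n$.
We let $G_0$ be the group corresponding to $\g_0^\circ$.
Its elements are given by invertible blocks $\Gamma_0,\ldots,\Gamma_{n+1}$, with
$\Gamma_0$ and $\Gamma_{n+1}$ diagonal of determinant one.

An element of $\g_1$ has blocks $T_k$ in the positions $(k,k+1)$.
The blocks $T_0,\ldots,T_n$ are arbitrary, and they determine the others by
$T_{-1-k}=-\sigma\,{}^tT_k\sigma$ and $T_{k+N}=T_k$.
The entries of $T_0$, of $T_k$ $(0<k<n)$ and of $T_n$ are respectively the
coefficients of
\begin{equation}\label{Eq:Table}
	\mat{e_0}{e_{0,2}}{e_1}{e_{1,2}},\quad
	\mat{e_{2k,2k+1}}{e_{2k,2k+1,2k+2}}{e_{2k+1}}{e_{2k+1,2k+2}},\quad
	\mat{e_{2n,2n+1}}{e_{2n,2n+2}}{e_{2n+1}}{e_{2n+2}}.
\end{equation}
In particular, $(T_0,\ldots,T_n)$ is $(1,\sigma,\ldots,\sigma)$ for $\Lambda_1$
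and $(\sigma,1,\ldots,1)$ for $\Lambda_2$.
Hence $\Lambda_2$ is the product of $\Lambda_1$ and
$\diag(\ldots,\sigma,\sigma,\ldots)$ in either order, which shows
$[\Lambda_1,\Lambda_2]=0$.

\section{Drinfeld-Sokolov hierarchy}\label{Sec:DS}

In this section, we remove one of the two independent variables from the
similarity reduction.
All functions are holomorphic and all statements are local.

The similarity reduction is defined in \cite[Section 3]{FS2} as the system
\begin{equation}\label{Sys:SR}
	[\partial_{t_1}-B_1,\partial_{t_2}-B_2]=0,\quad
	[\partial_{t_k}-B_k,\mathcal{M}]=0\quad(k=1,2),
\end{equation}
for functions $B_k(t_1,t_2)\in\Lambda_k+\g_0^\circ$, where
$\mathcal{M}=\vartheta-t_1B_1-t_2B_2$.
On the domain $t_1^2\neq t_2^2$, we take coordinates $r,\tau$ by
\[
	t_1=-Ne^r\sinh\tau,\quad t_2=-Ne^r\cosh\tau,
\]
and put
\[\begin{split}
	&\Lambda=\Lambda_1\sinh\tau+\Lambda_2\cosh\tau,\\
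	&u=\sinh((n+1)\tau),\quad v=\cosh((n+1)\tau),\quad s=-u^2=1-v^2.
\end{split}\]
We assume $s\neq0,1$.
Since $ds/d\tau=-Nuv$ and $s(s-1)=u^2v^2$, we can use $s$ in place of $\tau$,
and
\[
	s(s-1)\frac{d}{ds}=-\frac{uv}{N}\frac{d}{d\tau}.
\]

\begin{lem}\label{Lem:ODE}
Restriction to $r=0$ identifies the solutions of \eqref{Sys:SR} with those of
\begin{equation}\label{Sys:ODE}
	\bar M'=[\bar B,\bar M],\quad
	\bar M\in\frac{\vartheta}{N}+\Lambda+\g_0^\circ,\quad
	\bar B\in uv\frac{d\Lambda}{d\tau}+\g_0^\circ.
\end{equation}
\end{lem}

\begin{proof}
Write $B_1dt_1+B_2dt_2=(\vartheta-\mathcal{M})dr+B_\tau d\tau$.
The system \eqref{Sys:SR} says that $\partial_r-\vartheta+\mathcal{M}$,
$\partial_\tau-B_\tau$ and $\mathcal{M}$ commute pairwise.
Conjugation by $e^{-r\vartheta}$ turns these operators into
\[
	\partial_r+N\bar M,\quad \partial_\tau+\frac{N}{uv}\bar B,\quad N\bar M,
\]
with $\bar M$ and $\bar B$ of the form stated in \eqref{Sys:ODE}.
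Subtracting the third operator from the first, we see that they commute if and
only if $\bar M$ and $\bar B$ are independent of $r$ and
$\bar M'=[\bar B,\bar M]$.
\end{proof}

The component of degree two of \eqref{Sys:ODE} is trivial, because
$[\Lambda_1,\Lambda_2]=0$.
In general, if $M\in\g_0\oplus\g_1$ has the blocks $A_k,T_k$ and
$B\in\g_0\oplus\g_1$ has the blocks $C_k,S_k$, then the components of degree
zero and one of $M'=[B,M]$ are
\begin{align}
	A_k'&=[C_k,A_k]&&(k=0,\ldots,n+1),\label{Eq:Deg0}\\
	T_k'&=C_kT_k-T_kC_{k+1}+S_kA_{k+1}-A_kS_k&&(k=0,\ldots,n).\label{Eq:Deg1}
\end{align}
These equations are invariant under
\begin{equation}\label{Eq:Gauge}\begin{split}
	&A_k\mapsto\Gamma_kA_k\Gamma_k^{-1},\quad
	C_k\mapsto\Gamma_kC_k\Gamma_k^{-1}+\Gamma_k'\Gamma_k^{-1},\\
	&T_k\mapsto\Gamma_kT_k\Gamma_{k+1}^{-1},\quad
	S_k\mapsto\Gamma_kS_k\Gamma_{k+1}^{-1},
\end{split}\end{equation}
for arbitrary invertible matrices $\Gamma_k(s)$, even if $\Gamma_0$ and
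$\Gamma_{n+1}$ are not diagonal.
For the system \eqref{Sys:ODE}, the blocks of degree one are
\begin{equation}\label{Eq:Tbar}
	\bar T_0=\sigma e^{\tau\sigma},\quad
	\bar T_1=\cdots=\bar T_n=e^{\tau\sigma},\quad
	\bar S_k=uv\,\bar T_k\sigma.
\end{equation}

\section{Coupled Painlev\'e VI system}\label{Sec:CP6}

In this section, we bring \eqref{Sys:ODE} to the Borel form and solve the
resulting equations for the second operator.

Let $q_i,p_i$ $(i=1,\ldots,n)$ be functions of $s$, and put $q_0=s$.
Let $\kappa\in\mathfrak{h}$ be the constant element with
$[\kappa,e_j]=\alpha_je_j$.
Following \cite{FS2}, we consider
\[\begin{split}
	M^+&=\kappa+e_0+\sum_{i=1}^n\{(q_i-q_{i-1})e_{2i-1}-p_ie_{2i}\}\\
	&\quad+(1-q_n)e_{2n+1}-q_ne_{2n+2}+\sum_{j=1}^{2n}e_{j,j+1}+e_{2n,2n+2}.
\end{split}\]
Its diagonal blocks are
\[\begin{split}
	&A^+_0=\frac12+\frac{\alpha_0-\alpha_1}{2}h,\quad
	A^+_{n+1}=\frac{\alpha_{2n+2}-\alpha_{2n+1}}{2}h,\\
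	&A^+_i=m_i+\frac{\alpha_{2i}}{2}h-p_iE_+,\quad
	m_i=\frac{\alpha_{2i}+\beta_{i,3}+\beta_{i,4}}{2}\quad(i=1,\ldots,n).
\end{split}\]
Here the relation \eqref{Eq:Null} is the same as $\tr A^+_0=1$.
By \eqref{Eq:Table}, the blocks of degree one are $T^+_k=g_k^{-1}g_{k+1}$, where
\[
	g_k=\mat10{q_k}1\quad(k=0,\ldots,n),\quad g_{n+1}=\mat1110.
\]
We introduce the traceless matrices
\[\begin{split}
	&L=\frac12g_0hg_0^{-1}=\mat{1/2}0s{-1/2},\quad
	R=\frac12g_{n+1}hg_{n+1}^{-1}=\mat{-1/2}10{1/2},\\
	&S=[L,R]=\mat{-s}1{-s}s.
\end{split}\]
The Borel form of the similarity reduction is the system
\begin{equation}\label{Sys:Borel}
	\left[s(s-1)\frac{d}{ds}-B^+,M^+\right]=0,\quad
	B^+\in(\g_0^\circ\cap\mathfrak{b}_+)\oplus\g_1,
\end{equation}
in which $B^+$ has the blocks $S^+_k=g_k^{-1}Sg_{k+1}$ in degree one, while its
diagonal blocks $C^+_k$ are unknown.

\begin{lem}\label{Lem:Gauge}
Each solution of \eqref{Sys:Borel} is a $G_0$-gauge transform of a solution of
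\eqref{Sys:ODE}.
Conversely, each solution of \eqref{Sys:ODE} is $G_0$-gauge equivalent to a
solution of \eqref{Sys:Borel} with suitable constants $\alpha_j$, wherever the
functions $q_i$ constructed below are finite.
\end{lem}

\begin{proof}
Put $\Gamma_0=\sqrt{uv}\diag(1/(uv),1)$ and
$\Gamma_{n+1}=\sqrt{uv}\diag(1/v,1/u)$, both of determinant one.
Since $\bar T_0\cdots\bar T_n=u+v\sigma$, we have
\begin{equation}\label{Eq:Ends}\begin{split}
	\Gamma_0\bar T_0\cdots\bar T_n\Gamma_{n+1}^{-1}
	&=\mat11{v^2}{u^2}=g_0^{-1}g_{n+1},\\
	uv\,\Gamma_{n+1}\sigma\Gamma_{n+1}^{-1}
	&=\mat0{u^2}{v^2}0=g_{n+1}^{-1}Sg_{n+1}.
\end{split}\end{equation}
Define $F_{n+1}=g_{n+1}\Gamma_{n+1}$ and $F_k=F_{k+1}\bar T_k^{-1}$.
The first equality gives $F_0=g_0\Gamma_0$.
The second gives $uvF_k\sigma F_k^{-1}=S$ for every $k$, because the $\bar T_k$
commute with $\sigma$.
Hence the transformation \eqref{Eq:Gauge} by $(F_k)$ sends $\bar T_k$ to $1$ and
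$\bar S_k$ to $S$.
For any $q_1,\ldots,q_n$, the element $(g_k^{-1}F_k)$ of $G_0$ therefore sends
$\bar T_k,\bar S_k$ to $T^+_k,S^+_k$.
Applying its inverse, we obtain the first assertion.

Now take a solution of \eqref{Sys:ODE}, and let $A_k,C_k$ be its diagonal blocks
after the transformation by $(F_k)$.
For $i=1,\ldots,n$, solve $\psi_i'=C_i\psi_i$ with an eigenvector of $A_i$ as
initial value, and let $a_i$ be the eigenvalue.
By \eqref{Eq:Deg0}, the vector $(A_i-a_i)\psi_i$ satisfies the same linear
equation, so it vanishes identically.
Define $q_i$ by $\psi_i\in\C\,{}^t(1,q_i)$.
Then $g_i^{-1}\psi_i$ is a multiple of ${}^t(1,0)$, so the transformation by
$(g_k^{-1})$ makes $A_i$ and $C_i$ upper triangular.
The diagonal entries of the new blocks $A^+_k$ are constant by \eqref{Eq:Deg0}.
They define $\kappa$, and the $(1,2)$-entries define $-p_i$.
\end{proof}

\begin{rem}
The initial eigenvector can be chosen with $q_i$ finite unless ${}^t(0,1)$ spans
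the only eigenline of $A_i$.
In that case $\alpha_{2i}=0$ and $q_i=\infty$, a point outside the coordinate
chart of \eqref{Sys:Sasano} and of \cite{FS2}.
\end{rem}

We turn to the system \eqref{Sys:Borel}.
Its component of degree two is trivial, since the parts of degree one of $M^+$
and $B^+$ are simultaneously conjugate to those in \eqref{Sys:ODE}.
Put
\[
	A_k=g_kA^+_kg_k^{-1},\quad C_k=g_kC^+_kg_k^{-1}+g_k'g_k^{-1}.
\]
The equation \eqref{Eq:Deg1} becomes the recurrence
\begin{equation}\label{Eq:Rec}
	C_{k+1}-C_k=SA_{k+1}-A_kS\quad(k=0,\ldots,n).
\end{equation}
We have $g_{n+1}'=0$ and
\[
	2g_0'g_0^{-1}=2s(s-1)E_-=S-R+(2s-1)L.
\]
Thus the conditions $C^+_0,C^+_{n+1}\in\C h$ become the boundary conditions
\begin{equation}\label{Eq:Bdry}
	C_0\in\frac12(S-R)+\C L,\quad C_{n+1}\in\C R.
\end{equation}
For $k=0,\ldots,n+1$, we write
\[
	m_k=\frac12\tr A_k,\quad x_k=\tr(LA_k),\quad y_k=\tr(RA_k),\quad
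	w_k=\tr(SA_k).
\]
From $A_0=\frac12+(\alpha_0-\alpha_1)L$ and
$A_{n+1}=(\alpha_{2n+2}-\alpha_{2n+1})R$, we read off
\begin{equation}\label{Eq:EndVal}\begin{split}
	&m_0=\frac12,\quad m_{n+1}=w_0=w_{n+1}=0,\\
	&x_0=\frac{\alpha_0-\alpha_1}{2},\quad
	y_{n+1}=\frac{\alpha_{2n+2}-\alpha_{2n+1}}{2}.
\end{split}\end{equation}

\begin{lem}\label{Lem:Sum}
For arbitrary $q_i,p_i$, the recurrence \eqref{Eq:Rec} with \eqref{Eq:Bdry} has
the unique solution
\begin{equation}\label{Eq:Sol}
	C_k=\frac{w_k}{2}+m_kS-\xi_kL-\eta_kR,
\end{equation}
where
\[
	\xi_k=\sum_{j=k}^n(y_j+y_{j+1}),\quad
	\eta_k=\frac12+\sum_{j=0}^{k-1}(x_j+x_{j+1}).
\]
\end{lem}

\begin{proof}
Write $Y\circ Z=YZ+ZY$.
For traceless $2\times2$ matrices, $Y\circ Z$ is the scalar $\tr(YZ)$.
Taking $Z=A_k-m_k$, we get $S\circ Z=w_k$ and
\[
	[S,Z]=L\circ(R\circ Z)-R\circ(L\circ Z)=2y_kL-2x_kR.
\]
It follows that
\[\begin{split}
	SA_k&=\frac{w_k}{2}+m_kS+y_kL-x_kR,\\
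	A_kS&=\frac{w_k}{2}+m_kS-y_kL+x_kR.
\end{split}\]
Hence \eqref{Eq:Sol} satisfies \eqref{Eq:Rec}, and it satisfies \eqref{Eq:Bdry}
by \eqref{Eq:EndVal}.
The difference of two solutions is independent of $k$ and lies in
$\C L\cap\C R=\{0\}$.
\end{proof}

\begin{lem}\label{Lem:Grad}
The matrices \eqref{Eq:Sol} satisfy
\[
	\frac{\partial H}{\partial q_i}
	=-\tr\left(C_i\frac{\partial A_i}{\partial q_i}\right),\quad
	\frac{\partial H}{\partial p_i}
	=-\tr\left(C_i\frac{\partial A_i}{\partial p_i}\right)\quad(i=1,\ldots,n).
\]
\end{lem}

\begin{proof}
Consider the quadratic function
\[
	Q=\sum_{i=1}^n\left\{x_iy_i+y_{n+1}x_i+\Bigl(x_0+\frac12\Bigr)y_i
	-m_iw_i\right\}+2\sum_{1\leq i<j\leq n}x_iy_j.
\]
Its partial derivatives with respect to $x_i,y_i,w_i$ are $\xi_i,\eta_i,-m_i$.
Since $\tr A_i$ is constant, the two formulas hold with $Q$ in place of $H$.
We show that $Q-H$ depends on $s$ only.

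Put $\hat x_i=(q_i-s)p_i$ and $\hat y_i=q_i\{(q_i-1)p_i+\alpha_{2i}\}$.
The coupling term of $H$ is then $2\sum_{i<j}\hat x_i\hat y_j$.
From
\[
	A_i=m_i-\frac{\alpha_{2i}}{2}+\begin{pmatrix}1\\q_i\end{pmatrix}
	\begin{pmatrix}q_ip_i+\alpha_{2i}&-p_i\end{pmatrix},
\]
we obtain
\[
	x_i=\hat x_i+\frac{\alpha_{2i}}{2},\quad
	y_i=\hat y_i-\frac{\alpha_{2i}}{2},\quad
	w_i=\hat y_i-\hat x_i-2(s-1)q_ip_i-\alpha_{2i}s.
\]
When all $\hat x_j$ and $\hat y_j$ vanish, \eqref{Eq:EndVal} and
\eqref{Eq:Fuchs} give
\[\begin{split}
	\xi_i&=\frac{\beta_{i,4}-\beta_{i,3}-\alpha_{2i}}{2}=\beta_{i,4}-m_i,\\
	\eta_i&=\frac{1+\alpha_{2i}+\beta_{i,1}-\beta_{i,0}}{2}
	=\alpha_{2i}+\beta_{i,1}+m_i.
\end{split}\]
Expanding $Q$ at that point, we find, up to a function of $s$,
\[
	Q=\sum_{i=1}^n\{\hat x_i\hat y_i+\beta_{i,4}\hat x_i
	+(\alpha_{2i}+\beta_{i,1})\hat y_i+2m_i(s-1)q_ip_i\}
	+2\sum_{i<j}\hat x_i\hat y_j.
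\]
The expression in braces has the same coefficients of $p_i^2$ and $p_i^0$ as
$H_i$.
Its coefficient of $p_i$ is, with $q=q_i$,
\[
	\alpha_{2i}q(q-s)+\beta_{i,4}(q-s)+(\alpha_{2i}+\beta_{i,1})q(q-1)
	+2m_i(s-1)q.
\]
At $q=0,1,s$ this quadratic polynomial takes the values $-\beta_{i,4}s$,
$\beta_{i,3}(s-1)$ and $(1-\beta_{i,0})s(s-1)$.
The coefficient of $p_i$ in $H_i$ takes the same values, so the expression in
braces is $H_i$.
\end{proof}

We arrive at the theorem of Fuji and Suzuki.

\begin{thm}\label{Thm:Main}
For all $n\geq1$ and all parameters satisfying \eqref{Eq:Null}, the functions
$q_i,p_i$ solve the system \eqref{Sys:Borel} with some $B^+$ if and only if they
solve the Sasano system \eqref{Sys:Sasano}.
In this case $B^+$ is unique: $C^+_k$ is the upper triangular part of
$g_k^{-1}C_kg_k$, with $C_k$ given by \eqref{Eq:Sol}.
Thus the similarity reduction \eqref{Sys:SR} is equivalent to \eqref{Sys:Sasano}
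under the transformations of Lemmas \ref{Lem:ODE} and \ref{Lem:Gauge}.
\end{thm}

\begin{proof}
By Lemma \ref{Lem:Sum}, the equations of degree one and the conditions
$C^+_0,C^+_{n+1}\in\C h$ hold if and only if
\[
	C^+_k=g_k^{-1}C_kg_k-g_k^{-1}g_k'\quad(k=0,\ldots,n+1),
\]
with $C_k$ as in \eqref{Eq:Sol}.
The equation \eqref{Eq:Deg0} is trivial for $k=0,n+1$.
What remains of \eqref{Sys:Borel} is that, for $i=1,\ldots,n$, the matrix
$C^+_i$ is upper triangular and $(A^+_i)'=[C^+_i,A^+_i]$.

We have $g_i^{-1}C_ig_i=C^+_i+q_i'E_-$ and
\[
	g_i^{-1}\frac{\partial A_i}{\partial p_i}g_i=-E_+,\quad
	g_i^{-1}\frac{\partial A_i}{\partial q_i}g_i=[E_-,A^+_i].
\]
Since $\tr(E_-[E_-,A^+_i])=0$, Lemma \ref{Lem:Grad} yields
\[
	\frac{\partial H}{\partial p_i}=(C^+_i)_{21}+q_i',\quad
	\frac{\partial H}{\partial q_i}=\tr(E_-[C^+_i,A^+_i])=[C^+_i,A^+_i]_{12}.
\]
Hence $C^+_i$ is upper triangular if and only if $q_i'=\partial H/\partial p_i$.
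When this holds, both sides of $(A^+_i)'=[C^+_i,A^+_i]$ are multiples of $E_+$,
and the equation reads $-p_i'=\partial H/\partial q_i$.
\end{proof}

\appendix

\section{Lax pair}\label{Sec:Lax}

Theorem \ref{Thm:Main} expresses $B^+$ as a polynomial in $s$, $q_i$ and $p_i$.
Its blocks of degree one are
\[\begin{split}
	S^+_k&=\mat{q_{k+1}-s}{1}{s(s-1)-(q_k-s)(q_{k+1}-s)}{s-q_k}\quad
	(k=0,\ldots,n-1),\\
	S^+_n&=\mat{1-s}{-s}{(s-1)q_n}{s(q_n-1)}.
\end{split}\]
Its diagonal blocks are $C^+_{n+1}=-\eta_{n+1}h/2$ and, for $k=0,\ldots,n$,
\[
	C^+_k=\frac{w_k}{2}+\left\{m_k(q_k-s)-\frac{\xi_k}{2}
	-\eta_k\Bigl(q_k-\frac12\Bigr)\right\}h+(m_k-\eta_k)E_+.
\]
With this explicit $B^+$, the equation $(M^+)'=[B^+,M^+]$ is equivalent to
\eqref{Sys:Sasano}.
For $n=1$, the operators $M^+$ and $B^+/(s(s-1))$ are those of \cite{NY2}, after
exchanging the nodes $0,1$ and changing the signs of $e_3,e_4$.

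\begin{rem}
The system \eqref{Sys:Borel} is the one in the theorem of \cite{FS2}.
Indeed, the operator $\mathcal{M}^+$ of that paper is obtained from $NM^+$ by the
constant automorphism that divides $e_0,e_2,e_4,\ldots,e_{2n}$ by $N$.
It is reached there by a block diagonal gauge transformation with diagonal end
blocks, along a curve in the $(t_1,t_2)$-plane.

After the factor $e^{-r\vartheta}$ is split off, any such transformation
$(\Gamma_k)$ satisfies $\Gamma_k\bar T_k\Gamma_{k+1}^{-1}=T^+_k$, and hence
$\Gamma_0(u+v\sigma)\Gamma_{n+1}^{-1}=g_0^{-1}g_{n+1}$.
Dividing the product of the diagonal entries by that of the other two, we get
$u^2/v^2=s/(s-1)$, that is, $s=-u^2$.
The same equation determines $\Gamma_0$ and $\Gamma_{n+1}$ up to a common scalar.
So the transformation is the one of Lemma \ref{Lem:Gauge}, up to that scalar.
By the proof of Lemma \ref{Lem:ODE}, a change of the curve only adds a multiple
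of $M^+$ to $B^+$, which does not affect the Lax equation.
\end{rem}

\begin{rem}\label{Rem:Misprint}
In the arXiv version of \cite{FS2}, the formula for $H_i$ has $\beta_{i,0}$
interchanged with $\beta_{i,1}$, and $\beta_{i,3}$ with $\beta_{i,4}$.
This cannot be intended.
For any $\mathfrak{b}_+$-valued $B$, the $e_1$-component of the Lax equation
shows that the locus $q_1=s$ is invariant when $\alpha_1=0$.
The printed Hamiltonian, however, gives $(q_1-s)'=-\alpha_0s(s-1)$ on that locus.
The list of coefficients of $B$ given there also contains misprints, for instance
in the sign of the coefficient of $e_{2n+2}$.
The formulas above replace it.
\end{rem}

\end{document}
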